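# Tails of log-normal sums and differences without non-degeneracy assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact left-tail asymptotics of a finite sum of jointly log-normal variables for every covariance matrix, singular or not. For invertible covariance matrices we also find the exact tail asymptotics of every linear combination. Gulisashvili and Tankov obtained such formulas under a strict complementarity condition on a quadratic program, a condition that fails for sampled geometric Brownian motion. In general the tail is a product of explicit factors, one for each member of a chain of minimum variance problems, and the $k$th factor lives on the scale of the $k$th iterated logarithm. We describe the sizes of the summands given a small sum. We also prove an approximation whose error is uniform in the parameters.

## 1. Introduction

Sums of correlated log-normal variables describe portfolio values, the averages underlying Asian options, and received power in wireless channels. Their laws have no closed form, so small probabilities are usually studied through asymptotic formulas. Let $Y$ be a Gaussian vector with covariance matrix $B$, and let $X=\sum_i e^{Y_i}$. Gulisashvili and Tankov [7] showed that the left tail of $X$ is governed by the probability vector $w$ minimizing $w^\top Bw$. Their main theorem gives $\mathbb P[X\le x]$ with relative error $O(1/\log(1/x))$, provided that $B$ is invertible and

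$$
(Bw)_i>w^\top Bw\quad\text{whenever }w_i=0. \tag{A}
$$

Both hypotheses exclude standard models. A factor model with more assets than factors has a singular covariance matrix. If the $Y_i$ are the values of a Brownian motion with drift at increasing times, then (A) fails for every $i\ge2$.

This paper removes both hypotheses. Theorems 1 and 2 give the left tail of $X$ for every Gaussian vector, and they reduce to the formula of [7] when that formula applies. The components violating (A) form a smaller log-normal sum, which is itself forced into its left tail at a level of order $\log\log(1/x)/\log(1/x)$. The smaller sum may violate (A) again, and the process can take as many as $n$ steps.

Theorem 3 removes the analogous condition from the result of [7] on differences of log-normal sums, where we keep $B$ invertible. Theorem 4 gives an approximation that is uniform in the mean and the covariance, and so remains valid when (A) only just holds or only just fails.

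### Review of earlier work

The right tail of $X$ was found by Asmussen and Rojas-Nandayapa [3]. Gao, Xu and Ye [6] obtained the left tail of the density for two summands, including the case where (A) fails; see also [8, Section 3.3]. To our knowledge, no general formula for the left tail without (A) was available for three or more summands.

Saddlepoint approximations for independent, identically distributed summands are given in [2], and simulation methods for dependent ones in [4]. For the infinite sum of a sampled geometric Brownian motion, Pirjol and Zhu [11] found the leading order of the logarithm of the left tail. A partition of the indices like the one used below occurs for Gaussian orthant probabilities [9], where the borderline indices contribute only a constant factor.

The closest work besides [6, 7] is that of Laub, Asmussen, Jensen and Rojas-Nandayapa [10] on the Laplace transform of $X$. For any fixed invertible $B$, they show that Laplace's approximation around an implicitly defined minimizer is asymptotically exact. They also expand this minimizer in iterated logarithms by means of successive quadratic programs. That idea is therefore theirs, although they do not obtain the asymptotics of the distribution function. The use of the Lambert function for a single log-normal variable comes from [1]. From [7] we borrow the strategy of discarding the components that satisfy (A), and the splitting of a difference according to its positive terms.

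### Notation

Throughout, $Y\sim\mathcal N(\mu,B)$ in $\mathbb R^n$, with $B$ positive semidefinite, and

$$
X=\sum_{i=1}^n e^{Y_i},\qquad X^{(m)}=\sum_{i\le m}e^{Y_i}-\sum_{i>m}e^{Y_i}.
$$

Nonzero coefficients can be absorbed into $\mu$ and the signs. We write $\Delta_n$ for the set of probability vectors and $\mathbf 1=(1,\dots,1)$. The density of a variable $Z$ is $f_Z$, and $\phi_s$ is the $\mathcal N(0,s^2)$ density. Put

$$
L_1=|\log x|,\qquad L_{k+1}=\log L_k,\qquad \chi(z)=e^z-1-z .
$$

For a Gaussian vector $Z$, let $\mathcal L_Z(\theta)=\mathbb E\exp(-\theta\sum_j e^{Z_j})$, with $\mathcal L_Z=1$ if $Z$ is empty. In Sections 2 and 3, the positive constants $c,C$ and the implied constants may depend on $\mu$ and $B$.

We use Prékopa's theorem [12]: if $\Psi(u,y)$ is log-concave on $\mathbb R\times\mathbb R^k$, then $\int\Psi(u,y)\,dy$ is log-concave in $u$.

### Outline of the paper

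Section 2 treats the left tail of $X$, Section 3 the right tail of $X^{(m)}$, and Section 4 the uniform approximation. In each section the results come first and the proofs follow.

## 2. The left tail of a log-normal sum with arbitrary covariance

### 2.1. Sums. Results and discussion

Let

$$
\sigma^2=\sigma^2(Y)=\min_{v\in\Delta_n}v^\top Bv .
$$

The minimizers form a polytope $\mathcal M$, on which $Bv$ is constant. Let $w$ be the unique point of $\mathcal M$ maximizing $v\cdot\mu-\sum_i v_i\log v_i$, and let $\nu$ be the maximum. The first-order conditions say that $(Bw)_i\ge\sigma^2$, with equality if $w_i>0$. Split the indices into

$$
I=\{i:w_i>0\},\qquad J=\{j\notin I:(Bw)_j=\sigma^2\},\qquad K=\{k:(Bw)_k>\sigma^2\}.
$$

Condition (A) means that $J=\emptyset$. Define

$$
\xi=\sum_{i\in I}w_i(Y_i-\log w_i),\qquad U_i=Y_i-\log w_i-\xi\ \ (i\in I),\qquad V_j=Y_j-\xi\ \ (j\in J). \tag{2.1}
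$$

Then $\xi\sim\mathcal N(\nu,\sigma^2)$ is independent of $(U,V)$, and $\sum_i w_iU_i=0$. By Gaussian regression, $V=AU+Y'$, where $A$ is linear and $Y'$ is Gaussian and independent of $U$. We call $Y'$ the *residual vector* of $Y$.

**Lemma 1.** *The support of $U$ is a linear space $\mathcal U$. If $J\ne\emptyset$, then $\sigma(Y')>0$.*

Thus $Y'$ has the law of $V$ given $U=0$. Equip $\mathcal U$ with the Euclidean norm $|u|^2=\sum_i w_iu_i^2$, and take $f_U$ with respect to the corresponding volume. Set

$$
q=\dim\mathcal U,\qquad \kappa=(2\pi)^{q/2}f_U(0),
$$

with $\kappa=1$ if $q=0$.

If the submatrix $B_{II}$ is invertible, put $z=(\log w_i-\mu_i)_{i\in I}$. Then $q=|I|-1$ and

$$
\begin{aligned}
Y'&\sim\mathcal N\big(\mu_J+B_{JI}B_{II}^{-1}z,\ B_{JJ}-B_{JI}B_{II}^{-1}B_{IJ}\big),\\
\kappa&=\frac{\sigma}{\sqrt{\det B_{II}\prod_{i\in I}w_i}}\exp\Big(\frac{\nu^2}{2\sigma^2}-\frac12z^\top B_{II}^{-1}z\Big).
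\end{aligned} \tag{2.2}
$$

To see the last formula, factor the density of $Y_I$ at $(\log w_i)_{i\in I}$ into the densities of $\xi$ and $U$ at zero. For the form $\sum_i w_iy_i^2$, the vector $\mathbf 1$ has length one and is orthogonal to $\mathcal U$.

Now iterate. Put $Y^{[1]}=Y$, and let $Y^{[k+1]}$ be the residual vector of $Y^{[k]}$, keeping the original labels of the coordinates. Write $\sigma_k,\nu_k,q_k,\kappa_k,I_k,J_k,w^{[k]}$ for the objects attached to $Y^{[k]}$. The *depth* $d\le n$ is the first $k$ for which $J_k=\emptyset$. By Lemma 1, $\sigma_k>0$ for $2\le k\le d$.

When $\sigma>0$ and $x$ is small, define positive numbers $T_1,\dots,T_d$ by

$$
T_1=\frac{L_1+\nu_1}{\sigma_1^2},\qquad \sigma_k^2T_k+\log T_k=\nu_k+\log T_{k-1}\quad(2\le k\le d). \tag{2.3}
$$

In terms of the Lambert function, $T_k=\sigma_k^{-2}W(\sigma_k^2e^{\nu_k}T_{k-1})$. By induction, $\sigma_k^2T_k=L_k+O(L_{k+1})$.

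**Theorem 1.** *Let $\sigma>0$. As $x\to0$,*

$$
\mathbb P[X\le x]=\frac{\kappa_1\,e^{-\sigma_1^2T_1^2/2}}{\sqrt{2\pi}\,\sigma_1T_1^{1+q_1/2}}\ \prod_{k=2}^d\frac{\kappa_k\,e^{-\sigma_k^2T_k^2/2-T_k}}{\sigma_kT_k^{(1+q_k)/2}}\ \Big(1+O\Big(\frac1{L_d}\Big)\Big). \tag{2.4}
$$

*If $d\ge2$ and the product is replaced by $\mathcal L_{Y'}(T_1)$, the relative error is $O(L_2^2/L_1)$. Moreover, $X$ has a density, and the version given by the right derivative of the distribution function satisfies*

$$
f_X(x)=\frac{L_1}{\sigma^2x}\,\mathbb P[X\le x]\,\big(1+O(1/L_1)\big). \tag{2.5}
$$

**Remark 1.** If $B$ is invertible and (A) holds, then $d=1$. Substituting (2.2) into (2.4) and (2.5) gives Theorem 1 of [7] and its density version, with the same error.

The Lambert function can be eliminated at a small cost in accuracy.

**Corollary 1.** *Let $\sigma>0$ and $\alpha_k=\nu_k+2\log(\sigma_k/\sigma_{k-1})$. With relative error $O(L_{d+1}^2/L_d)$, the probability $\mathbb P[X\le x]$ equals*

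$$
\frac{\kappa_1\sigma_1^{1+q_1}}{\sqrt{2\pi}\,L_1^{1+q_1/2}}\,e^{-(L_1+\nu_1)^2/(2\sigma_1^2)}\prod_{k=2}^d\frac{\kappa_k\sigma_k^{q_k}}{L_k^{(1+q_k)/2}}\exp\Big(-\frac{(L_k-L_{k+1}+\alpha_k)^2+2L_k}{2\sigma_k^2}\Big).
$$

For $n=d=2$ this has the form found in [6]. The next statement shows what the levels mean.

**Corollary 2.** *Let $\sigma>0$, $1\le k\le d$ and $i\in I_k$. Conditionally on $X\le x$, as $x\to0$,*

$$
\frac{L_1}{L_k}\,\frac{e^{Y_i}}{x}\ \longrightarrow\ \frac{\sigma_1^2}{\sigma_k^2}\,w^{[k]}_i\qquad\text{in probability}.
$$

Under (A), the stress analysis of [7] finds two kinds of assets: those that fall in proportion to $x$, and those that fall like a higher power of $x$. Corollary 2 exhibits $d-1$ intermediate kinds, of sizes $xL_k/L_1$.

It remains to consider $\sigma=0$. In that case the essential infimum of $X$ is $e^\nu$.

**Theorem 2.** *Let $\sigma=0$ and $\varepsilon\downarrow0$. If $J=\emptyset$, then*

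$$
\mathbb P[X\le e^{\nu+\varepsilon}]=\frac{\kappa\,\varepsilon^{q/2}}{\Gamma(1+q/2)}\big(1+O(\sqrt\varepsilon)\big).
$$

*If $J\ne\emptyset$, put $S=\sum_{j\in J}e^{Y'_j}$. Then*

$$
\mathbb P[X\le e^{\nu+\varepsilon}]=\kappa\Big(\frac{\sigma_2^2\,\varepsilon}{\log(1/\varepsilon)}\Big)^{q/2}\mathbb P[S\le\varepsilon]\,\Big(1+O\Big(\frac1{\log(1/\varepsilon)}\Big)\Big),
$$

*and $\mathbb P[S\le\varepsilon]$ is given by Theorem 1.*

#### Example: sampled geometric Brownian motion

Let $n\ge2$ and $Y_i=\zeta_1+\dots+\zeta_i$, where the $\zeta_k\sim\mathcal N(\nu_k,\sigma_k^2)$ are independent and nondegenerate. The first column of $B$ is $\sigma_1^2\mathbf 1$. Hence $w=(1,0,\dots,0)$, $J=\{2,\dots,n\}$ and $Y'_j=\zeta_2+\dots+\zeta_j$.

The residual vector is of the same type as $Y$. So $d=n$, $q_k=0$, $\kappa_k=1$, and

$$
\mathbb P[X\le x]=\frac{e^{-\sigma_1^2T_1^2/2}}{\sqrt{2\pi}\,\sigma_1T_1}\prod_{k=2}^n\frac{e^{-\sigma_k^2T_k^2/2-T_k}}{\sigma_k\sqrt{T_k}}\ \big(1+O(1/L_n)\big).
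$$

The order of this error cannot be improved in general. In the proof below, the first $n-1$ steps contribute $o(1/L_n)$. The last step is the integral in (2.9), whose first relative correction is $\big(\frac1{12}-\frac1{2\sigma_n^2}\big)/T_n$.

### 2.2. Sums. Proofs

*Proof of Lemma 1.* Every $v\in\mathcal M$ vanishes outside $I$. Otherwise the function maximized by $w$ would have derivative $+\infty$ at $w$ in the direction $v-w$. Below, vectors indexed by $I$ or $J$ are extended by zero.

Suppose that $\gamma\cdot U$ is almost surely constant. Since $w\cdot U=0$, we may subtract a multiple of $w$ and assume $\sum_i\gamma_i=0$. Then $\gamma\cdot U=\sum_i\gamma_i(Y_i-\log w_i)$, so $B\gamma=0$ and $w+s\gamma\in\mathcal M$ for small $|s|$. Optimality of $w$ gives $\sum_i\gamma_i(\mu_i-\log w_i)=0$, that is, $\gamma\cdot U=0$. Thus the support of $U$, which is an affine space, contains the origin.

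Suppose next that $v\cdot Y'$ is constant for a probability vector $v$ on $J$. Then $v\cdot V-\gamma\cdot U$ is constant for some $\gamma$, and we may arrange that $\sum_i\gamma_i=1$. Hence $(v-\gamma)\cdot Y$ is constant, and $w+s(v-\gamma)\in\mathcal M$ for small $s>0$. This point does not vanish on $J$, a contradiction. ∎

**Lemma 2.** *Let $Z$ be Gaussian with $\sigma(Z)>0$, and let $S=\sum_j e^{Z_j}$. For large $T$:*

1. $\mathcal L_Z(T)\ge e^{-C\log^2T}$;
2. $|\log\mathcal L_Z(\tau)-\log\mathcal L_Z(T)|\le C|\tau-T|\,T^{-1}\log T$ *for* $T/2\le\tau\le2T$;
3. $\mathbb E[(TS)^2e^{-TS}]\le C\,\mathcal L_Z(T)\log^2T$.

*Proof.* Let $\zeta$ be a convex combination of the $Z_j$ of minimal variance. By the first-order conditions, $Z_j=a_j\zeta+\tilde Z_j$ with $a_j\ge1$ and $\tilde Z$ independent of $\zeta$. Thus $S\le e^\zeta\sum_j e^{\tilde Z_j}$ when $\zeta\le0$, and

$$
\mathcal L_Z(T)\ge e^{-1}\mathbb P[S\le1/T]\ge c\,\mathbb P[\zeta\le-\log T-C].
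$$

This proves (1).

Write $Z$ as an affine image of a standard normal vector. Prékopa's theorem shows that $u\mapsto-\log\mathcal L_Z(e^u)$ is convex. This function is also nonnegative, increasing and $O(u^2)$. Its derivative is therefore $O(u)$, which proves (2).

Taking $\tau=T-T/\log T$ in (2) gives $\mathbb E[e^{TS/\log T}e^{-TS}]\le C\mathcal L_Z(T)$, and (3) follows. ∎

The next lemma is the main estimate. We state it abstractly because it is used again in Section 3.

Let $U$ be Gaussian with support a $q$-dimensional Euclidean space, and put $\kappa=(2\pi)^{q/2}f_U(0)$. Let $Y'$ be an independent Gaussian vector which is empty or satisfies $\sigma(Y')>0$. Set

$$
N=\tfrac12|U|^2,\qquad S=\sum_j e^{Y'_j},\qquad \Omega=N+S.
$$

Put $\rho(T)=1/T$ if $Y'$ is empty, and $\rho(T)=T^{-1}\log^2T$ otherwise. Let $Q_T$ be the law under which $U$ and $Y'$ are independent, $\sqrt T\,U$ is standard normal, and $Y'$ has density $e^{-TS}/\mathcal L_{Y'}(T)$ with respect to its original law.

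**Lemma 3.** *Suppose that $g=g(U,Y')\in[0,\infty]$ satisfies*

$$
g\ge c\min(\Omega,1),\qquad g=\Omega+r+O(\Omega^2)\ \text{ on }\{\Omega\le c\}, \tag{2.6}
$$

*where $r=r(U,Y')$ is odd in $U$ and $|r|\le C\sqrt N\,\Omega$. Put $M=\kappa T^{-q/2}\mathcal L_{Y'}(T)$. For fixed $b\ge0$, as $T\to\infty$,*

$$
\mathbb E\,e^{-Tg-bg^2}=M\big(1+O(\rho(T))\big).
$$

*Moreover, the total variation distance between $Q_T$ and $M^{-1}e^{-Tg-bg^2}d\mathbb P$, viewed as a measure for $(U,Y')$, tends to zero.*

*Proof.* By the definition of $Q_T$,

$$
e^{-T\Omega}\frac{f_U(0)}{f_U(U)}\,d\mathbb P=M\,dQ_T .
$$

Let $\mathcal D=\{T\Omega\le\log^3T\}$. Outside $\mathcal D$ we have $e^{-Tg}\le e^{-c\log^3T}$, which is $O(M/T)$ by Lemma 2(1). By Markov's inequality applied to $e^{T\Omega/2}$ and the same lemma,

$$
Q_T(\mathcal D^c)\le2^{q/2}e^{-\frac12\log^3T}/\mathcal L_{Y'}(T)=O(1/T).
$$

On $\mathcal D$, the quantities $Tr$, $T\Omega^2$ and $U$ tend to zero uniformly. With $a=\nabla\log f_U(0)$, we get

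$$
e^{-T(g-\Omega)-bg^2}\frac{f_U(U)}{f_U(0)}=1-Tr+\langle a,U\rangle+O\big(T^2r^2+T\Omega^2+N\big).
$$

Both $\mathcal D$ and $Q_T$ are invariant under $U\mapsto-U$, so the two odd terms integrate to zero.

The remainder is at most $CT^{-1}(1+TN)(1+T\Omega)^2$. Under $Q_T$, the variable $TN$ has a fixed law with all moments finite and is independent of $S$. By Lemma 2(3), the remainder has mean $O(\rho(T))$. This proves the first assertion.

The absolute values of the odd terms have mean $O(T^{-1/2}\log T)$, which gives the second. ∎

Return to the variables (2.1), and define

$$
X_0=\sum_{i\in I\cup J}e^{Y_i}=e^{\xi+g},\qquad g=\log\Big(\sum_{i\in I}w_ie^{U_i}+\sum_{j\in J}e^{V_j}\Big). \tag{2.7}
$$

This $g$ satisfies (2.6). Indeed, Taylor's formula gives the expansion with

$$
r=\frac16\sum_{i\in I}w_iU_i^3+\sum_{j\in J}e^{Y'_j}(AU)_j .
$$

For the lower bound, $g_0(U)=\log\sum_i w_ie^{U_i}$ is convex on $\mathcal U$ and equals $N+o(N)$ near zero. Hence $g\ge g_0\ge c\min(N,1)$. When $N\le1$, we also have $g\ge\log(1+cS)$.

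We now carry out one step of the recursion, for the distribution function and the Laplace transform together.

**Proposition 1.** *Let $\sigma>0$ and $u\to\infty$.*

*(a) With $T=(u+\nu)/\sigma^2$,*

$$
\mathbb P[X\le e^{-u}]=\frac{\kappa\,e^{-\sigma^2T^2/2}}{\sqrt{2\pi}\,\sigma T^{1+q/2}}\,\mathcal L_{Y'}(T)\big(1+O(\rho(T))\big).
$$

*(b) With $T$ defined by $\sigma^2T+\log T=u+\nu$,*

$$
\mathcal L_Y(e^u)=\frac{\kappa\,e^{-\sigma^2T^2/2-T}}{\sigma T^{(1+q)/2}}\,\mathcal L_{Y'}(T)\big(1+O(\rho(T))\big).
$$

*Proof.* In case (a), let $\eta=0$. In case (b), let $e^\eta$ be a standard exponential variable independent of $Y$. Then $\psi(s)=\mathbb P[\eta\ge s]$ is log-concave, being $\mathbb 1_{\{s\le0\}}$ or $\exp(-e^s)$. In both cases the quantity to be estimated is

$$
G(u)=\mathbb P[\log X\le\eta-u].
$$

*Step 1: the variable $\xi$.* Let

$$
H(u)=\mathbb P[\xi\le\eta-u]=\int\psi(s)\,\phi_\sigma(s-u-\nu)\,ds,\qquad \tau=-H'(u)/H(u).
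$$

By Prékopa's theorem, $H$ is log-concave. By Hölder's inequality, $H(u)e^{u^2/(2\sigma^2)}$ is log-convex. Thus $-\sigma^{-2}\le(\log H)''\le0$, and

$$
e^{-\tau y-y^2/(2\sigma^2)}\le\frac{H(u+y)}{H(u)}\le e^{-\tau y}\qquad(y\ge0). \tag{2.8}
$$

In case (a), the expansion of Mills' ratio gives

$$
H(u)=\frac{e^{-\sigma^2T^2/2}}{\sqrt{2\pi}\,\sigma T}\big(1+O(T^{-2})\big),\qquad \tau=T+O(1/T).
$$

In case (b), the substitution $s=\log T+z$ and Laplace's method give

$$
H(u)=\frac{e^{-\sigma^2T^2/2-T}}{\sqrt{2\pi}\,\sigma}\int e^{-T\chi(z)-z^2/(2\sigma^2)}\,dz=\frac{e^{-\sigma^2T^2/2-T}}{\sigma\sqrt T}\big(1+O(1/T)\big). \tag{2.9}
$$

The function $-H'(u)$ is the same integral with an extra factor $Te^z$. Hence $\tau=T+O(1)$.

*Step 2: the indices in $I\cup J$.* Since $\xi$ and $g$ are independent,

$$
G_0(u):=\mathbb P[\log X_0\le\eta-u]=\mathbb E\,H(u+g).
$$

Use (2.8), and apply Lemma 3 with $b=0$ and with $b=1/(2\sigma^2)$. Then replace $\tau$ by $T$ using Lemma 2(2). The result is

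$$
G_0(u)=H(u)\,\kappa T^{-q/2}\mathcal L_{Y'}(T)\big(1+O(\rho(T))\big). \tag{2.10}
$$

*Step 3: the indices in $K$.* For $k\in K$, write $Y_k=a_k\xi+\tilde Y_k$, where $a_k=(Bw)_k/\sigma^2>1$ and $\tilde Y$ is independent of $\xi$. Choose $\varepsilon>0$ with $a_k\ge1+4\varepsilon$ for all $k\in K$. The event

$$
\mathcal B=\{\eta>u/2\}\cup\Big\{\xi\le\eta-u,\ \max_{k\in K}\tilde Y_k>\varepsilon u\Big\}
$$

has probability at most $\exp(-e^{u/2})+H(u)e^{-cu^2}$. By (2.10) and Lemma 2(1), this is $O(G_0(u)/T)$.

Suppose that $\log X_0\le\eta-u$ and that $\mathcal B$ does not occur. Since $g\ge0$, we have $\xi\le\eta-u\le-u/2$. Thus $Y_k-\xi\le-\varepsilon u$ for $k\in K$, and $X\le X_0(1+\delta)$ with $\delta=ne^{-\varepsilon u}$. Consequently

$$
G_0(u+\delta)-\mathbb P[\mathcal B]\le G(u)\le G_0(u).
$$

By (2.8), (2.10) and Lemma 2(2), $G_0(u+\delta)=G_0(u)(1+O(\rho(T)))$. So (2.10) holds for $G$ as well, and Step 1 completes the proof. ∎

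*Proof of Theorem 1.* Apply Proposition 1(a) with $u=L_1$. If $d\ge2$, this is the assertion involving $\mathcal L_{Y'}(T_1)$. Then apply part (b) to $Y^{[k]}$ with $u=\log T_{k-1}$, for $k=2,\dots,d$.

A step with $k<d$ has relative error $O(L_{k+1}^2/L_k)=o(1/L_d)$. At step $d$ the residual vector is empty and the error is $O(1/L_d)$. This proves (2.4).

The function $a(u)=\log\mathbb P[X\le e^{-u}]$ is finite on $\mathbb R$, and it is concave by Prékopa's theorem. It is therefore locally Lipschitz, so $X$ has a density. Proposition 1(a) and Lemma 2(2) give

$$
a(u\pm1)-a(u)=\mp u/\sigma^2+O(1).
$$

By concavity, both one-sided derivatives of $a$ equal $-u/\sigma^2+O(1)$. This is (2.5). ∎

*Proof of Corollary 1.* Let $k\ge2$ and $y=\nu_k+\log T_{k-1}$. By (2.3),

$$
\tfrac12\sigma_k^2T_k^2+T_k=\min_s\Big[e^s+\frac{(y-s)^2}{2\sigma_k^2}\Big],
$$

and the minimum is attained at

$$
s=\log T_k=L_{k+1}-2\log\sigma_k+O(L_{k+1}/L_k).
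$$

The second derivative in $s$ is $O(L_k)$ near this point. Replacing $s$ by $L_{k+1}-2\log\sigma_k$ therefore changes the bracket by $O(L_{k+1}^2/L_k)$. Replacing $y$ by $\nu_k+L_k-2\log\sigma_{k-1}$ changes it by $O(L_k^2/L_{k-1})$.

Finally, replace each power of $T_k$ in (2.4) by the same power of $L_k/\sigma_k^2$. All the errors are $O(L_{d+1}^2/L_d)$. ∎

*Proof of Corollary 2.* In either case of Proposition 1, put $T_1=T$ and define $T_2,\dots,T_d$ by the recursion in (2.3). We show by induction on $k$ that, given $\log X\le\eta-u$, the following limits hold in probability for $i\in I_k$:

$$
e^{Y_i+u}\,T_1/T_k\to w_i^{[k]}\ \text{ in case (a)},\qquad e^{Y_i+u}/T_k\to w_i^{[k]}\ \text{ in case (b)}. \tag{2.11}
$$

Case (a) is the corollary.

Since $X_0\le X$ and $G/G_0\to1$, we may condition on $\log X_0\le\eta-u$ instead. The law of $(U,Y')$ then has density $H(u+g)/G_0(u)$ with respect to $\mathbb P$. By (2.8) and Lemma 3, its total variation distance from $Q_\tau$ tends to zero. In particular, $U\to0$ and $g\to0$.

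Given also $(U,Y')$, the variable $s=u+\xi+g$ has density proportional to $\psi(s)\phi_\sigma(s-u-g-\nu)$. Thus $s\to0$ in case (a). In case (b), $z=s-\log T$ has density proportional to $e^{-T\chi(z)}\phi_\sigma(z-g)$, so $z\to0$. Hence $e^{\xi+u}\to1$ in case (a), and $e^{\xi+u}/T_1\to1$ in case (b).

It remains to show that $e^{Y_i-\xi}T_1/T_k\to w_i^{[k]}$. For $k=1$, this follows from $e^{Y_i-\xi}=w_ie^{U_i}$. For $k\ge2$, we have $e^{Y_i-\xi}=e^{(AU)_i}e^{Y'_i}$. Under $Q_\tau$, the vector $Y'$ has the conditional law of case (b) with $u=\log\tau$. Since $\tau\sim T_1$, the induction hypothesis gives $T_1e^{Y'_i}/T_k\to w_i^{[k]}$. This proves (2.11). ∎

*Proof of Theorem 2.* Here $Bw=0$, so $K=\emptyset$, $\xi=\nu$ and $X=e^{\nu+g}$, with $g$ as in (2.7). By (2.6), for small $\varepsilon$,

$$
\{\Omega\le\varepsilon-C\varepsilon^{3/2}\}\subset\{g\le\varepsilon\}\subset\{\Omega\le\varepsilon+C\varepsilon^{3/2}\}. \tag{2.12}
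$$

Put $a=q/2$. The formula for the volume of a Euclidean ball gives

$$
\mathbb P[N\le s]=\frac{\kappa s^a}{\Gamma(1+a)}\big(1+O(\sqrt s)\big).
$$

This settles the case $J=\emptyset$.

Let $J\ne\emptyset$, $F(s)=\mathbb P[S\le s]$ and $\lambda=\sigma_2^{-2}\log(1/\varepsilon)$. Integrating (2.5) for $S$ gives, uniformly in $y\ge0$,

$$
F(\varepsilon e^{-y})=F(\varepsilon)\exp\big(-\lambda y-y^2/(2\sigma_2^2)+O(y)\big).
$$

If $a>0$, it follows that

$$
\mathbb E(\varepsilon-S)_+^a=a\varepsilon^a\int_0^\infty(1-e^{-y})^{a-1}e^{-y}F(\varepsilon e^{-y})\,dy=\Gamma(1+a)\Big(\frac\varepsilon\lambda\Big)^aF(\varepsilon)\big(1+O(1/\lambda)\big).
$$

By the independence of $N$ and $S$,

$$
\mathbb P[\Omega\le\varepsilon]=\kappa(\varepsilon/\lambda)^aF(\varepsilon)\big(1+O(1/\lambda)\big).
$$

This also holds for $a=0$, when $\Omega=S$. Changing $\varepsilon$ by $O(\varepsilon^{3/2})$ multiplies the main term by $1+O(\lambda\sqrt\varepsilon)$, so (2.12) finishes the proof. ∎

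## 3. The right tail of a log-normal difference with invertible covariance

### 3.1. Differences. Results and discussion

In this section $B$ is invertible and $1\le m\le n$. Fix $p\le m$ and put

$$
X_p=e^{Y_p}-\sum_{k>m}e^{Y_k}.
$$

As in [7], let $w=w^{(p)}$ be the unique minimizer of $v^\top Bv$ under the constraints

$$
\sum_i v_i=1,\qquad v_i=0\ \ (i\le m,\ i\ne p),\qquad v_k\le0\ \ (k>m).
$$

Let $\sigma^2=\sigma_{(p)}^2$ be the minimum, and let $I$ be the support of $w$. Note that $w_p\ge1$.

For $k>m$ and the basis vector $e_k$, the point $w+s(w-e_k)$ is admissible for small $s>0$, and also for small $s<0$ if $k\in I$. Hence $(Bw)_k\le\sigma^2$, with equality if $k\in I$. Since $w^\top Bw=\sigma^2$, also $(Bw)_p=\sigma^2$. Set

$$
J=\{j>m:\ j\notin I,\ (Bw)_j=\sigma^2\},\qquad K=\{k>m:\ (Bw)_k<\sigma^2\}.
$$

Theorem 2 of [7] assumes that $J=\emptyset$ for every $p$.

Let $\nu=\sum_{i\in I}w_i(\mu_i-\log|w_i|)$ and $q=|I|-1$. Define $Y'$ and $\kappa$ by (2.2), with $|w_i|$ in place of $w_i$ there and in the definition of $z$. These objects form level one. The later levels are obtained by applying the construction of Section 2 to $Y^{[2]}=Y'$. Let $d_p$ be the total number of levels, so that $d_p=1$ if $J=\emptyset$.

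Put $T_1=(\log x-\nu)/\sigma^2$, and define the other $T_k$ by the recursion in (2.3). Let $\Lambda_p(x)$ be the right-hand side of (2.4) for these data, without the error factor.

**Theorem 3.** *Let $B$ be invertible and $\bar\sigma=\max_{p\le m}\sigma_{(p)}$. As $x\to\infty$,*

$$
\mathbb P[X^{(m)}\ge x]=\sum_{p=1}^m\Lambda_p(x)\big(1+O(1/L_{d_p})\big),
$$

$$
f_{X^{(m)}}(x)=\frac{L_1}{\bar\sigma^2x}\,\mathbb P[X^{(m)}\ge x]\,\big(1+O(1/L_1)\big).
$$

**Remark 2.** For $m<n$, the left tail of $X^{(m)}$ follows by a change of sign. Theorems 1 and 3 therefore cover both tails of every linear combination of the $e^{Y_i}$ when $B$ is invertible.

### 3.2. Differences. Proofs

*Proof of Theorem 3.* Write $u=\log x$.

*Step 1: one positive term.* Fix $p$. Define $\xi,U,V$ by (2.1), with $\log|w_i|$ in place of $\log w_i$. As before, $\xi\sim\mathcal N(\nu,\sigma^2)$ is independent of $(U,V)$, and $V=AU+Y'$.

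The support of $U$ is $\mathcal U=\{y\in\mathbb R^I:w\cdot y=0\}$. On this space put $|y|^2=-\sum_i w_iy_i^2$. The Cauchy–Schwarz inequality gives

$$
w_p^2y_p^2\le(w_p-1)\sum_{i\ne p}|w_i|y_i^2,\qquad\text{so}\qquad |y|^2\ge w_p^{-1}\sum_{i\ne p}|w_i|y_i^2 .
$$

Thus $|\cdot|$ is a Euclidean norm on $\mathcal U$. The form $\sum_i w_iy_i^2$ on $\mathbb R^I$ has determinant of modulus $\prod_i|w_i|$, so the computation behind (2.2) again gives $\kappa=(2\pi)^{q/2}f_U(0)$.

Define

$$
g=-\log\Big(\sum_{i\in I}w_ie^{U_i}-\sum_{j\in J}e^{V_j}\Big),
$$

with $g=\infty$ if the argument is not positive. The expansion in (2.6) holds with

$$
r=-\frac16\sum_{i\in I}w_iU_i^3+\sum_{j\in J}e^{Y'_j}(AU)_j .
$$

With the same convention for the logarithm, the function

$$
g_0(U)=-\log\sum_{i\in I}w_ie^{U_i}=-U_p-\log\Big(w_p-\sum_{i\in I\setminus\{p\}}|w_i|e^{U_i-U_p}\Big)
$$

is convex and equals $N+o(N)$ near zero. Hence $g\ge g_0\ge c\min(N,1)$. In particular $\sum_i w_ie^{U_i}\le1$, so $g\ge\sum_j e^{V_j}$, which is at least $cS$ when $N\le1$. This verifies (2.6).

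Let $X_{p,0}$ be $X_p$ with the terms indexed by $K$ removed, and let $H(u)=\mathbb P[\xi\ge u]$. Then

$$
G_0(u):=\mathbb P[X_{p,0}\ge e^u]=\mathbb E\,H(u+g).
$$

Steps 1 and 2 of Proposition 1(a), applied to $-\xi$, give (2.10) with $T=T_1$.

For $k\in K$, write $Y_k=a_k\xi+\tilde Y_k$, with $\tilde Y$ independent of $\xi$ and $a_k\le1-3\varepsilon$ for some $\varepsilon>0$. The event

$$
\mathcal B=\{\xi>(1+\varepsilon)u\}\cup\Big\{\xi\ge u,\ \max_{k\in K}\tilde Y_k>\varepsilon u\Big\}
$$

has probability at most $H(u)e^{-cu^2}$. On $\{\xi\ge u\}\setminus\mathcal B$, we have $Y_k\le(1-\varepsilon)u$ for all $k\in K$. Therefore

$$
G_0(u+ne^{-\varepsilon u})-\mathbb P[\mathcal B]\le\mathbb P[X_p\ge e^u]\le G_0(u).
$$

As in Proposition 1, we conclude that

$$
\mathbb P[X_p\ge x]=\frac{\kappa\,e^{-\sigma^2T_1^2/2}}{\sqrt{2\pi}\,\sigma T_1^{1+q/2}}\,\mathcal L_{Y'}(T_1)\big(1+O(\rho(T_1))\big). \tag{3.1}
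$$

Repeated use of Proposition 1(b) turns this into $\Lambda_p(x)(1+O(1/L_{d_p}))$.

*Step 2: several positive terms.* Put

$$
\Sigma=\sum_{p\le m}\mathbb P[X_p\ge x],\qquad \Xi=x+\sum_{k>m}e^{Y_k},\qquad \mathcal D_p=\{e^{Y_p}\ge x^{-\varepsilon}\Xi\},
$$

with a new $\varepsilon>0$. By (3.1) and Lemma 2(1), $\log\Sigma=-u^2/(2\bar\sigma^2)+O(u)$.

We have $Y_k\le\log\Xi$ for $k>m$, and $\log\Xi\ge u$. So on $\mathcal D_p$,

$$
w^{(p)}\cdot Y\ge w^{(p)}_p(\log\Xi-\varepsilon u)-(w^{(p)}_p-1)\log\Xi\ge(1-C\varepsilon)u .
$$

For $p\ne p'$, the vectors $w^{(p)}$ and $w^{(p')}$ are distinct. By strict convexity, $\frac12(w^{(p)}+w^{(p')})\cdot Y$ has variance less than $\bar\sigma^2$. If $\varepsilon$ is small enough, it follows that

$$
\mathbb P[\mathcal D_p\cap\mathcal D_{p'}]\le e^{-cu^2}\Sigma .
$$

Since $\{X_p\ge x\}\subset\mathcal D_p\cap\{X^{(m)}\ge x\}$, Bonferroni's inequality gives

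$$
\mathbb P[X^{(m)}\ge x]\ge\Sigma\,\big(1-O(e^{-cu^2})\big).
$$

Conversely, suppose that $X^{(m)}\ge x$ and that at most one $\mathcal D_p$ occurs. Then $e^{Y_p+\delta}\ge\Xi$ for some $p$, where $\delta=-\log(1-mx^{-\varepsilon})$. The likelihood ratio of $Y+\delta e_p$ with respect to $Y$ has $L^{1/\delta}$ norm at most $\exp(\delta(B^{-1})_{pp}/2)$. By Hölder's inequality,

$$
\mathbb P[e^{Y_p+\delta}\ge\Xi]\le e^{C\delta}\,\mathbb P[X_p\ge x]^{1-\delta}=\mathbb P[X_p\ge x]\big(1+O(\delta u^2)\big).
$$

Thus $\mathbb P[X^{(m)}\ge x]=\Sigma\,(1+O(x^{-\varepsilon/2}))$, which proves the first formula.

*Step 3: the density.* Put

$$
s_0^2=(\mathbf 1^\top B^{-1}\mathbf 1)^{-1},\qquad \zeta=s_0^2\,\mathbf 1^\top B^{-1}(Y-\mu).
$$

Then $\zeta\sim\mathcal N(0,s_0^2)$ is independent of $Y-\zeta\mathbf 1$. Hence $X^{(m)}=e^\zeta\tilde X$ with $\tilde X$ independent of $\zeta$, and

$$
e^{a(u)}:=\mathbb P[X^{(m)}\ge e^u]=\int\phi_{s_0}(u-y)\,\mathbb P[\tilde X\ge e^y]\,dy .
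$$

So $a$ is smooth, and $a(u)+u^2/(2s_0^2)$ is convex by Hölder's inequality.

The terms of $\Sigma$ with $\sigma_{(p)}<\bar\sigma$ are negligible. For the others, (3.1) and Lemma 2(2) give $a(u\pm1)-a(u)=\mp u/\bar\sigma^2+O(1)$. Convexity now yields $a'(u)=-u/\bar\sigma^2+O(1)$, which is the second formula. ∎

## 4. An approximation uniform in the parameters

### 4.1. Uniform approximation. Results and discussion

The depth and the constants in (2.4) depend discontinuously on $B$. We now give a formula that does not have this defect.

Fix $\beta\ge1$, and suppose that the eigenvalues of $B$ lie in $[1/\beta,\beta]$. Let $\mu\in\mathbb R^n$ and $x>0$ be such that

$$
\ell=\log\Big(x^{-1}\sum_i e^{\mu_i}\Big)>0 .
$$

Let $y^*$ minimize $(y-\mu)^\top B^{-1}(y-\mu)$ on the convex set $\{\sum_i e^{y_i}\le x\}$, and put $t=B^{-1}(\mu-y^*)$. The Lagrange condition gives $t=Tv$, where $T>0$ and $v=(e^{y_i^*}/x)_i\in\Delta_n$. With $Z\sim\mathcal N(0,B)$, set

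$$
R(t)=\mathbb E\exp\Big(-\sum_i t_i\chi(Z_i)\Big).
$$

**Theorem 4.** *There is $\ell_0=\ell_0(n,\beta)$ such that, for $\ell\ge\ell_0$,*

$$
\mathbb P[X\le x]=\frac{R(t)\,e^{-t^\top Bt/2}}{\sqrt{2\pi T}}\big(1+O(1/\ell)\big),\qquad xf_X(x)=T\,\mathbb P[X\le x]\big(1+O(1/\ell)\big). \tag{4.1}
$$

*Moreover,*

$$
R(t)=\det\big(\mathrm{Id}+B\operatorname{diag}t\big)^{-1/2}\exp\Big(O\Big(\sum_i\min(t_i,1/t_i)\Big)\Big). \tag{4.2}
$$

*All implied constants depend only on $n$ and $\beta$.*

**Remark 3.** Formula (4.1) has the error order of [7] for every invertible $B$, at the price of the integral $R(t)$. Replacing $R(t)$ by the determinant gives an approximation of the kind introduced by Breitung [5]. By (4.2), this approximation is always correct within a bounded factor. It is asymptotically exact whenever $\ell\to\infty$ and $\min(t_i,1/t_i)\to0$ for each $i$. The function $R$ and the determinant both appear in [10], where they are compared in a limit with $\mu$ and $B$ fixed.

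### 4.2. Uniform approximation. Proofs

In this subsection, constants depend only on $n$ and $\beta$, and $|\cdot|$ is the usual norm. We use a standard scaling inequality. If $\Psi\ge0$ is convex on a space of dimension at most $n$ and $\Psi(0)=0$, then $\Psi(z)/2\ge\Psi(z/2)$, so

$$
\int e^{-\Psi/2}\le2^n\int e^{-\Psi}. \tag{4.3}
$$

*Proof of (4.1).* We have $e^\ell=\sum_i v_ie^{(Bt)_i}$. Jensen's inequality and the bound $|Bt|\le\beta T$ give $T/(n\beta)\le\ell\le\beta T$. It therefore suffices to obtain errors $O(1/T)$.

Put

$$
\Theta(z)=\log\sum_i v_ie^{z_i},\qquad D(z)=\Theta(z)-v\cdot z .
$$

The function $D$ is convex and nonnegative, vanishes at zero, and is invariant under translation along $\mathbf 1$. Furthermore,

$$
t\cdot z=T\Theta(z)-TD(z),\qquad \sum_i t_i\chi(z_i)=T\chi(\Theta(z))+TD(z).
$$

As in Step 3 of Section 3.2, write $Z=\zeta\mathbf 1+\tilde Z$, with $\zeta\sim\mathcal N(0,s_0^2)$ independent of $\tilde Z$. Here $1/(n\beta)\le s_0^2\le\beta/n$, and $\Theta(Z)=\zeta+\Theta(\tilde Z)$. Define

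$$
h(y)=\mathbb E\big[e^{-TD(\tilde Z)}\phi_{s_0}(y-\Theta(\tilde Z))\big].
$$

The density of $Y-y^*$ with respect to the law of $Z$ is $\exp(t\cdot z-t^\top Bt/2)$, and $\log(X/x)=\Theta(Y-y^*)$. Therefore

$$
f_{\log(X/x)}(y)=e^{-t^\top Bt/2}e^{Ty}h(y),\qquad R(t)=\int e^{-T\chi(y)}h(y)\,dy. \tag{4.4}
$$

Let $E_0=\mathbb E\,e^{-TD(\tilde Z)}$. Apply (4.3) to $\Psi(z)=\frac12z^\top B^{-1}z+TD(z)$ on the hyperplane supporting $\tilde Z$. It shows that $|\tilde Z|^2$ has bounded mean under the probability $E_0^{-1}e^{-TD(\tilde Z)}d\mathbb P$.

Since $|\Theta(z)|\le|z|$, Jensen's inequality gives $h(0)\ge cE_0$. Differentiating under the expectation gives $|h'|+|h''|\le CE_0$ on $\mathbb R$. Hence, for all real $y$,

$$
h(y)=h(0)\big(1+by+O(y^2)\big),\qquad |b|\le C .
$$

By Laplace's method, $\int e^{-T\chi}=\sqrt{2\pi/T}\,(1+O(1/T))$, while $\int ye^{-T\chi(y)}dy$ and $\int y^2e^{-T\chi(y)}dy$ are $O(T^{-3/2})$. Thus

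$$
\int_{-\infty}^0e^{Ty}h(y)\,dy=\frac{h(0)}T\big(1+O(1/T)\big),\qquad R(t)=h(0)\sqrt{\frac{2\pi}T}\,\big(1+O(1/T)\big).
$$

Together with (4.4), these estimates prove (4.1). ∎

*Proof of (4.2).* For $0\le\lambda\le1$, let

$$
\chi_\lambda(y)=y^2\int_0^1(1-s)e^{s\lambda y}\,ds,
$$

so that $\chi_\lambda(y)=\chi(\lambda y)/\lambda^2$ for $\lambda>0$. Define $R_\lambda$ as $R(t)$, with $\chi_\lambda$ in place of $\chi$. Then $R_1=R(t)$ and $R_0=\det(\mathrm{Id}+B\operatorname{diag}t)^{-1/2}$.

The function $\chi_\lambda$ is convex. Uniformly in $\lambda$,

$$
\chi_\lambda(y)\ge c\min(y^2,|y|),\qquad \chi_\lambda'(y)=y+O(y^2e^{|y|}),\qquad \partial_\lambda\chi_\lambda(y)=\frac{y^3}6+O(y^4e^{|y|}).
$$

Put $\Psi(z)=\frac12z^\top B^{-1}z+\sum_i t_i\chi_\lambda(z_i)$, and let $\langle\cdot\rangle$ denote the mean for the density proportional to $e^{-\Psi}$. We have $|z|\le C\sqrt\Psi$ and $\sqrt{1+t_i}\,|z_i|\le C(1+\Psi)$. So (4.3) gives

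$$
\big\langle|z_i|^k(1+|z|)e^{|z|}\big\rangle\le C(1+t_i)^{-k/2},\qquad 0\le k\le4 . \tag{4.5}
$$

Now

$$
\frac d{d\lambda}\log R_\lambda=-\sum_i t_i\big\langle\partial_\lambda\chi_\lambda(z_i)\big\rangle,
$$

and the $i$th term is $O(t_i)$ by (4.5).

Suppose that $t_i\ge1$. Integration by parts gives

$$
\langle\partial_i\Psi\rangle=0,\qquad \langle z_i^2\,\partial_i\Psi\rangle=2\langle z_i\rangle,\qquad\text{where }\ \partial_i\Psi=(B^{-1}z)_i+t_i\chi_\lambda'(z_i).
$$

By (4.5), the first identity yields $\langle z_i\rangle=O(1/t_i)$. The second then yields $t_i\langle z_i^3\rangle=O(1/t_i)$. Also $t_i\langle z_i^4e^{|z_i|}\rangle=O(1/t_i)$.

Hence the $i$th term is $O(\min(t_i,1/t_i))$ in all cases. Integration over $\lambda$ proves (4.2). ∎
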